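\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}

\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\NS{{\rm NS}}
\def\Hom{{\rm Hom}}
\def\ev{{\rm ev}}
\def\inv{{\rm inv}\,}
\def\Tr{{\rm Tr}}
\def\dlog{{\rm dlog}\,}
\def\sm{{\rm sm}}
\def\ov{\overline}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\A{{\cal A}}
\def\O{{\cal O}}
\def\X{{\cal X}}
\def\U{{\cal U}}
\def\V{{\cal V}}
\def\L{{\cal L}}
\def\R{{\cal R}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}

\title{A sharp modulus for the evaluation of Brauer elements over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a variety with a regular proper model over a $p$-adic field, we express all Brauer evaluation maps by abelian integrals on the congruence classes of one explicit modulus. For good reduction and torsion-free geometric Picard group, the maps are constant modulo $\mathfrak d^2p^{3/(p-1)}$, where $\mathfrak d$ is the absolute different. For odd $p$ this modulus is optimal over every $\Q_p(\mu_{p^m})$.
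\end{abstract}

\section{Introduction}

The Brauer-Manin set of a smooth proper variety over a number field is computed one completion at a time. If $X$ is such a variety over a finite extension $K$ of $\Q_p$, the local problem is to describe the maps
$$
\ev_\A:X(K)\to\Br(K)=\Q/\Z,\qquad \A\in\Br(X).
$$
Each of them is locally constant. However, the precision needed to compute $\ev_\A$ could grow with the order of $\A$, and one rarely knows in advance which orders occur.

Ieronymou \cite[Thm. A]{Ier} proved that all these maps are constant if $K=\Q_p$, the prime $p$ is odd, $X$ has good reduction, and either $X$ is a $K3$ surface or its reduction is separably rationally connected. Constancy can fail at $p=2$ \cite{Pag1} and over ramified fields \cite{BN,ANP}. In this note we prove a statement that holds for every $p$ and every $K$, and that allows bad reduction.

Let $\pi$ be a uniformiser of $K$, let $e$ be the absolute ramification index, and let $\mathfrak d=(\pi^\delta)$ be the different of $K/\Q_p$. Put
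$$
r_K=2\delta+\left\lceil\frac{2e}{p-1}\right\rceil+\left\lfloor\frac{e}{p-1}\right\rfloor,
$$
and let $\nu_K$ be the least $\nu\geq0$ such that $(1+\pi T)^{p^\nu}\equiv1\bmod\pi^{r_K}$ in $\O_K[T]$.

\medskip
{\bf Theorem A}

{\it Suppose that $X$ has a smooth proper model $\X/\O_K$ and that $\Pic(\ov X)$ is torsion-free. For every $\A\in\Br(X)$, the map $\ev_\A$ factors through $\X(\O_K/\pi^{r_K})$, and $p^{\nu_K}\ev_\A$ is constant.}
\medskip

If $p$ is odd and $e=1$, then $r_K=1$ and $\nu_K=0$, so this contains Ieronymou's theorem. The square of the different and the constant $3/(p-1)$ are both necessary.

\medskip
{\bf Theorem B}

{\it Let $p$ be odd. Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $K=\Q_p(\mu_{p^m})$ with $m\geq1$, and $n=r_K-1$; or
\item $K$ is arbitrary, and $1\leq n\leq\delta$ is prime to $p$.
\end{enumerate}
Then there are a geometrically simply connected surface $X/K$ with a smooth projective model, an element $\A\in\Br(X)$, and points $P\equiv Q\bmod\pi^n$ with $\A(P)\neq\A(Q)$.}
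\medskip

The modulus in Theorem A comes from a formula that needs neither good reduction nor a hypothesis on the Picard group. Let $p^t$ be the exponent of the $p$-primary torsion of $\NS(\ov X)$. Given a model $\X$, let $j$ be the least integer such that $\pi^j$ lies in the Jacobian ideal of $\X/\O_K$, and let $c$ be the codimension of the non-smooth locus in the special fibre.

\medskip
{\bf Theorem C}

{\it Let $\X/\O_K$ be a regular proper model of $X$, and put
$$
r=r_K+te+j\max(0,3-c).
$$
For every $\A\in\Br(X)$ there is a form $\omega_\A\in H^0(X,\Omega^1_X)$ such that
$$
\inv\A(Q)-\inv\A(P)=\Tr_{K/\Q_p}\int_P^Q\omega_\A\quad\text{in }\Q_p/\Z_p
$$
whenever $P\equiv Q\bmod\pi^r$. In particular, if $H^0(X,\Omega_X^1)=0$, then every $\ev_\A$ factors through $\X(\O_K/\pi^r)$.}
\medskip

Semistable reduction thus adds at most $2$ to $r$. Singularities of codimension at least $3$ add nothing, and we obtain constancy in a range of bad reduction cases.

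\medskip
{\bf Proposition D}

{\it Let $p$ be odd and $K/\Q_p$ unramified. Suppose that $\Pic(\ov X)$ is torsion-free, and that $X$ has a regular proper model whose special fibre is smooth outside codimension $3$. Then $\ev_\A$ is constant for every $\A\in\Br(X)$.}
\medskip

Optimality is asserted only as in Theorem B. For odd $p$ and an arbitrary ramified $K$, we show that the best exponent of $\pi$ in Theorem A lies between $\delta$ and $r_K$, but we do not determine it. It can be smaller than $r_K$: for $1<e<p-1$ it is $e$ or $e+1$ (Proposition \ref{small}). We do not know whether $r_K$ is optimal for $p=2$, or whether the coefficient of $j$ is optimal.

Section 2 collects notation and the main results that we quote. Theorem C is proved in section 3, along with a version for arbitrary proper flat models. Section 4 contains Theorems A and B, and section 5 treats bad reduction.

{\it Relation to other work}. Elements of order prime to $p$ were treated in \cite{CTSk,Bri}. For a smooth model and an element of order $p^n$, \cite[Prop. 17]{Ier} gives a modulus of valuation about $ne+e/(p-1)$. Bright and Newton \cite[Thms. A, B]{BN} describe $\ev_\A$ on discs whose radius depends on the Swan conductor of $\A$. Our modulus does not depend on $\A$. Bright and Newton also prove constancy for good reduction and torsion-free $\Pic(\ov X)$, when $e<p-1$ and the special fibre has no $1$-forms \cite[Thm. D]{BN}. By a remark of J. Newton recorded there, this covers the case $r_K=1$ of Theorem A. Further constancy criteria are due to Pagano \cite{Pag2}.

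Our main tool is Kurihara's exponential \cite{Kur}. Its dual was used by Leal \cite{Leal} to study Swan conductors of characters. Describing zero-cycles by symbols along the special fibre is an established idea, see e.g. \cite{Lud}. Lemma \ref{lift} is a torsion version of Fontaine's approach to the Hodge-Tate decomposition \cite{Fon}. The surfaces of Theorem B come from a variant of the Godeaux-Serre construction.

\section{Preliminaries}

The following notation is fixed throughout, in addition to that of the introduction.

\begin{itemize}
\item $F$ is the residue field of $K$, $v$ is the valuation with $v(\pi)=1$, and $G_K$ is the absolute Galois group. Recall that $\Omega^1_{\O_K/\Z_p}=(\O_K/\mathfrak d)\,d\pi$.

\item $\eta=\pi^{\lceil2e/(p-1)\rceil}$, $\gamma=\pi^\delta\eta$ and $r_0=v(\gamma)$.

\item $\Tr=\Tr_{K/\Q_p}$ and $N=K/\mathfrak d^{-1}$. For a finitely generated $\O_K$-module $M$, the trace identifies $\Hom_{\O_K}(M,N)$ with the group of continuous characters $M\to\Q_p/\Z_p$.

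\item $\X$ is a proper flat $\O_K$-scheme. Its generic fibre $X$ is smooth and geometrically connected of dimension $d\geq1$, its special fibre is $Y$, and its smooth locus is $\X^\sm$. If $\X$ is regular, then $X(K)=\X^\sm(\O_K)$.

\item $\Omega^q=\Omega^q_{\X/\O_K}$ and $H=H^d(\X,\Omega^{d-1})$. The Jacobian ideal is the $d$-th Fitting ideal of $\Omega^1$. For smooth $\X$ we have $j=0$ and $c=\infty$.

\item $C$ is the completion of $\ov K$, and $\mathfrak m_C$ is the maximal ideal of $\O_C$.
\end{itemize}

Let $P\neq Q$ be points of $\X^\sm(\O_K)$ with the same reduction $y$. Take \'etale coordinates $x_1,\dots,x_d$ near $y$ that vanish at $P$. After a change of coordinates in ${\rm GL}_d(\O_K)$ we have $Q=(h,0,\dots,0)$. Then $P\equiv Q\bmod\pi^i$ if and only if $v(h)\geq i$. For $k\geq1$, the form
$$
x_1^{-k}\,\dlog x_2\wedge\dots\wedge\dlog x_d
$$
is a \v Cech representative of a class in $H^d_P(\X,\Omega^{d-1})$. We write $z_k$ for its image in $H$.

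For a $1$-form $\beta$ near $P$, write its restriction to the $x_1$-axis as $\sum_{k\geq1}b_k(\beta)x_1^{k-1}dx_1$. The trace map of coherent duality is computed by residues \cite[App. A]{Con}. With a suitable sign convention, the pairing of $\beta$ with $z_k$ is therefore $b_k(\beta)$. A form $\omega\in H^0(X,\Omega^1)$ is closed, and its integral within the residue disc is
$$
\int_P^Q\omega=\sum_{k\geq1}b_k(\omega)\frac{h^k}{k}.
$$

We will use the main theorem of \cite{Kur} in degree $2$.

\begin{itemize}
\item[(K)] Let $L$ be a complete discretely valued field of mixed characteristic $(0,p)$, with arbitrary residue field. Let $\eta\in\O_L$ satisfy $v_L(\eta)\geq2v_L(p)/(p-1)$. For every $n$ there is a homomorphism $\Omega^1_{\O_L/\Z}\to K_2(L)/p^n$ that sends $w\,\dlog b$ to $\{\exp(\eta w),b\}$, for $w\in\O_L$ and $b\in\O_L^*$.
\end{itemize}

We also need some integral Hodge-Tate theory. For an open $\U\subseteq\X$, let $U_C$ be the rigid generic fibre of the $p$-adic completion of $\U\otimes\O_C$. Put
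$$
\R(\U)=R\Gamma_{\text{pro\'et}}(U_C,\widehat\O^+\{1\}),
$$
where $\{1\}$ is the twist by the free rank one $\O_C$-module $T_p\Omega^1_{\O_C/\Z_p}$. The completed cotangent complex of $\widehat\O^+$ over $\Z_p$ is $\widehat\O^+\{1\}[1]$. Functoriality of the cotangent complex gives maps
\begin{equation}\label{ht}
R\Gamma(\U,L_{\U/\Z_p})\to\R(\U)[1],
\end{equation}
compatible with restriction \cite[\S8.2]{BMS}. They are defined whether or not $\U$ is smooth. We call $\U$ small if it is affine and \'etale over $\mathbb G_m^d$.

\begin{itemize}
\item[(H1)] Let $\U$ be small, and let $\widehat\Omega_\U$ be the $p$-adic completion of $\Omega^1(\U)\otimes\O_C$. Then (\ref{ht}) induces an isomorphism from $\widehat\Omega_\U$ onto $(\zeta_p-1)H^1(\R(\U))$ \cite[Thm. 8.3, Prop. 8.15]{BMS}. The resulting identification $H^1(\R(\U))[1/p]=\widehat\Omega_\U[1/p]$ is compatible with the Hodge-Tate map $H^1(\R(\X))[1/p]\to H^0(X,\Omega^1)\otimes_KC$.

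\item[(H2)] The module $H^i(\R(\X))$ is almost isomorphic to $H^i(\ov X,\Z_p)\otimes\O_C\{1\}$, by \cite[Thm. 5.1]{Sch} and passage to the limit. The torsion of $H^2(\ov X,\Z_p(1))$ is the $p$-primary torsion of $\NS(\ov X)$. Hence $p^t\mathfrak m_C$ kills the torsion of $H^2(\R(\X))$.
\end{itemize}

\section{The main result}

We first extend (K) from fields to local rings with arbitrary singularities. Fix $n\geq1$. Let $R$ be a flat $\O_K$-algebra that is henselian along $\pi$. Every element of $1+p^{n+2}R$ is a $p^n$-th power. Computing the exponential series modulo $p^{n+2}$ therefore defines a homomorphism $R\to R^*/p^n$, $w\mapsto\exp(\eta w)$. From now on, braces denote cup products of Kummer classes.

\begin{lem}\label{exp}
Suppose that $R$ is also local. For each $q\geq0$ there is a homomorphism
$$
\Omega^q_{R/\O_K}\to H^{q+1}(R[1/p],\Z/p^n(q+1))
$$
that sends $w\,\dlog b_1\wedge\dots\wedge\dlog b_q$ to $\{\exp(\gamma w),b_1,\dots,b_q\}$, for $w\in R$ and $b_i\in R^*$.
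\end{lem}

\begin{proof}
These forms generate $\Omega^q_{R/\O_K}$, so we only have to check relations. If the residue field of $R$ is finite, tensor $R$ with the integers of the unramified $\Z_l$-extension of $K$, for a large prime $l$. The ring stays local, and restriction is injective on cohomology. We may thus assume that the residue field is infinite.

For $w\in R$ and units $a,b$ whose sum is a unit, put
$$
\xi(a,b;w)=\{\exp(\eta wa),a\}+\{\exp(\eta wb),b\}-\{\exp(\eta w(a+b)),a+b\}.
$$
We claim that $\xi(a,b;w)=0$. First regard $a,b,w$ as variables. By (K), the class vanishes over the completion of $K(a,b,w)$ for the Gauss valuation, and so it vanishes over the henselisation. By a limit argument it vanishes for the $\pi$-henselisation of $\O_K[a,b,w,1/f]$, where $f$ is some multiple of $ab(a+b)$ that is non-zero modulo $\pi$. Hence the claim holds in $R$ whenever $f(a,b,w)$ is a unit.

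Now $\xi$ is additive in $w$, and $\xi(ua,ub;w)=\xi(a,b;uw)$ for every unit $u$. Since the residue field is infinite, it follows that $\xi(a,b;w)=0$ for all $w$, unless the residue of $a/b$ lies in a certain finite set. Finally,
$$
\xi(a,b;w)=\xi(a,b+u;w)+\xi(b,u;w)-\xi(a+b,u;w).
$$
For a general unit $u$, the three ratios on the right avoid that finite set. The claim follows.

Let $M$ be the quotient of the $R$-module $R\otimes_\Z R^*$ by the relations $a\otimes a+b\otimes b=(a+b)\otimes(a+b)$, with $a,b,a+b$ units. The map $D(a)=a\otimes a$ extends to an additive map $R\to M$, by setting $D(w)=D(w+u)-D(u)$ for a general unit $u$. It satisfies the Leibniz rule on units, and hence everywhere. Thus $M=\Omega^1_{R/\Z}$, and the claim shows that $w\,\dlog b\mapsto\{\exp(\eta w),b\}$ is well defined on $\Omega^1_{R/\Z}$.

In particular $\{\exp(\eta w),-1\}=0$, and so $\{\exp(\eta w),b,b\}=0$. The formula of the lemma, with $\eta$ in place of $\gamma$, therefore defines a map on $\Omega^q_{R/\Z}/p^n$ for every $q$. The kernel of $\Omega^q_{R/\Z}/p^n\to\Omega^q_{R/\O_K}/p^n$ is killed by $\pi^\delta$. Precomposing with multiplication by $\pi^\delta$ gives the required map.
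\end{proof}

The next result attaches a character of a coherent cohomology group to each Brauer element.

\begin{prop}\label{char}
Let $\A\in\Br(X)[p^n]$. There is a character $\phi_\A:H/p^n\to\Q_p/\Z_p$ with the following property. Let $P,Q,h,z_k$ be as in section 2, and let $m\geq1$ satisfy $(1-hT)^m\equiv1\bmod\gamma$. Then
$$
m\bigl(\inv\A(Q)-\inv\A(P)\bigr)=\phi_\A\Bigl(\sum_{k\geq1}\frac{mh^k}{k\gamma}\,z_k\Bigr).
$$
\end{prop}

\begin{proof}
Since $v(\gamma)>e/(p-1)$, the logarithm maps $1+\gamma\O_K\langle T\rangle$ bijectively onto $\gamma\O_K\langle T\rangle$. The coefficients in the sum therefore lie in $\O_K$ and tend to zero.

Let $\iota:Y\to\X$ and $\jmath:X\to\X$ be the inclusions. Let ${\cal K}(i)$ be the derived direct image of $\iota^*R\jmath_*\Z/p^n(i)$ from the \'etale site of $Y$ to its Zariski site. Proper base change gives $R\Gamma(Y,{\cal K}(i))=R\Gamma(X,\Z/p^n(i))$. By affine base change \cite{Gab}, the stalk of ${\cal K}(i)$ at a point $y$ is $R\Gamma(R_y[1/p],\Z/p^n(i))$, where $R_y$ is the henselisation of $\O_{\X,y}$ along $\pi$.

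The spectrum of $R_y[1/p]$ is a limit of affine $K$-varieties of dimension $d$, so it has cohomological dimension at most $d+2$. Put ${\cal F}={\cal H}^{d+2}({\cal K}(d+1))$. Since $\dim Y=d$, the truncation map ${\cal K}(d+1)\to{\cal F}[-d-2]$ induces an isomorphism
$$
H^{2d+2}(X,\Z/p^n(d+1))\simeq H^d(Y,{\cal F}).
$$
The trace map of $X$ and the invariant map of $K$ now give
$$
\tau:H^d(Y,{\cal F})\to H^2(K,\mu_{p^n})\subset\Q_p/\Z_p.
$$
Lift $\A$ to $\alpha\in H^2(X,\mu_{p^n})$. The projection formula gives $\tau({\rm cl}(P)\cup\alpha)=\inv\A(P)$ for all $P\in X(K)$.

Applying Lemma \ref{exp} on stalks and taking the cup product with $\alpha$, we get a map of sheaves $\Omega^{d-1}/p^n\to{\cal F}$. Define $\phi_\A$, up to a sign fixed below, as the composite
$$
H/p^n\to H^d(Y,\Omega^{d-1}/p^n)\to H^d(Y,{\cal F})\xrightarrow{\ \tau\ }\Q_p/\Z_p.
$$

Now take $P,Q$ with reduction $y$. Choose a neighbourhood of $y$ in which $P$ is cut out by $x_1,\dots,x_d$ and $Q$ is cut out by $x_1-h,x_2,\dots,x_d$. Let $W$ be the locus $x_1\cdots x_d\neq0$ in its special fibre. For any complex ${\cal G}$ on $Y$, the iterated boundary maps of the divisors $x_i=0$ give
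$$
\partial:H^i(W,{\cal G})\to H^{i+d}_y(Y,{\cal G})\to H^{i+d}(Y,{\cal G}).
$$
This map is functorial in ${\cal G}$, and it depends only on the $x_i$ modulo $\pi$.

The class ${\rm cl}(P)$ is the product of the classes with support of the divisors $x_i=0$, and each of these is the boundary of $\{x_i\}$. Thus, on $\X$ and with coefficients $R\jmath_*\Z/p^n(d)$, the iterated boundary of $\{x_1,\dots,x_d\}$ is $\pm{\rm cl}(P)$. The same applies to $Q$. Restricting to $Y$, we obtain
$$
\partial\{x_1,\dots,x_d\}=\pm{\rm cl}(P),\qquad\partial\{x_1-h,x_2,\dots,x_d\}=\pm{\rm cl}(Q),
$$
with a common sign that depends only on $d$. Therefore
$$
m\bigl(\inv\A(Q)-\inv\A(P)\bigr)=\pm\tau\partial\bigl(\{(1-h/x_1)^m,x_2,\dots,x_d\}\cup\alpha\bigr).
$$
The symbol on the right is the image under Lemma \ref{exp} of
$$
-\sum_{k\geq1}\frac{mh^k}{k\gamma}\,x_1^{-k}\,\dlog x_2\wedge\dots\wedge\dlog x_d.
$$
Functoriality of $\partial$ gives the formula, for the appropriate sign of $\phi_\A$.
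\end{proof}

It remains to compare characters of $H$ with global $1$-forms. For $i=0,1,2$, put $j_i=j$ if $c\leq i$, and $j_i=0$ otherwise. Then $j_0+j_1+j_2=j\max(0,3-c)$.

\begin{lem}\label{kos}
Suppose that $\X$ is regular, with relative dualising sheaf $\omega_\X$. The torsion of $\Omega^1$ is killed by $\pi^{j_0}$. The natural map
$$
\Omega^1\otimes N\to{\cal H}om(\Omega^{d-1},\omega_\X\otimes N)
$$
has kernel killed by $\pi^{j_1}$ and cokernel killed by $\pi^{j_2}$.
\end{lem}

\begin{proof}
Locally $\X$ is a hypersurface $f=0$ in a smooth $\O_K$-scheme. Let ${\cal E}$ be the restriction to $\X$ of the cotangent bundle of that scheme, and let $E^\bullet=(\bigwedge^\bullet{\cal E},df\wedge)$ be the Koszul complex. Its cohomology is killed by the Jacobian ideal, which has depth $c+1$ on $\X$. Hence
$$
{\cal H}^i(E^\bullet\otimes N)\simeq{\cal H}^{i+1}(E^\bullet)
$$
is killed by $\pi^j$, and it vanishes for $i<c$.

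We have $\Omega^q={\rm coker}(E^{q-1}\to E^q)$ and $\omega_\X\simeq E^{d+1}$. The torsion of $\Omega^1$ is ${\cal H}^1(E^\bullet)$. By self-duality of $E^\bullet$, the target of the map in the statement is $\ker(E^2\otimes N\to E^3\otimes N)$, and the map is $\pm df\wedge$. Its kernel and cokernel are thus ${\cal H}^1(E^\bullet\otimes N)$ and ${\cal H}^2(E^\bullet\otimes N)$.
\end{proof}

\begin{lem}\label{lift}
Suppose that $\X$ is regular, and let $\beta\in H^0(\X,\Omega^1\otimes N)$. Put $\ell_0=\delta+\lfloor e/(p-1)\rfloor+te+j_0$. On $\X^\sm$, the section $\pi^{\ell_0}\beta$ is the image of an element of $H^0(X,\Omega^1)$.
\end{lem}

\begin{proof}
After rescaling we may replace $N$ by $K/\O_K$. Let $\Omega'$ be the quotient of $\Omega^1$ by its torsion. It is flat over $\O_K$, and $\Omega'\otimes N=\Omega^1\otimes N$.

The scheme $\X$ is a generically smooth local complete intersection over $\Z_p$, so $L_{\X/\Z_p}=\Omega^1_{\X/\Z_p}$. By Lemma \ref{kos}, the kernel of $\Omega^1_{\X/\Z_p}\to\Omega'$ is killed by $\pi^{\delta+j_0}$. Multiplication by $\pi^{\delta+j_0}$ therefore induces a map $\Omega'\to L_{\X/\Z_p}$. Composing with (\ref{ht}) gives compatible maps
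$$
\kappa:R\Gamma(\U,\Omega')\to\R(\U)[1].
$$
For each $\U$ there is an exact sequence
$$
H^1(\R(\U))\to H^1(\R(\U))[1/p]\to H^1(\R(\U)\otimes^LN)\to H^2(\R(\U))_{\rm tors}.
$$

Let $\epsilon\in\mathfrak m_C$. By (H2), the class $\epsilon p^t\kappa(\beta)$ lifts to $H^1(\R(\X))[1/p]$. Let $\omega\in H^0(X,\Omega^1)\otimes C$ be the image of a lift under the Hodge-Tate map. On a small open $\U$, lift $\beta$ to $\tilde\beta\in\Omega^1(\U)[1/p]$. Under the identification in (H1) we have $\kappa(\tilde\beta)=\pi^{\delta+j_0}\tilde\beta$. The exact sequence shows that $\epsilon p^t\pi^{\delta+j_0}\tilde\beta-\omega$ comes from $H^1(\R(\U))$. By (H1),
$$
(\zeta_p-1)\bigl(\epsilon p^t\pi^{\delta+j_0}\tilde\beta-\omega\bigr)\in\widehat\Omega_\U.
$$

Let $M$ be the cokernel of $H^0(X,\Omega^1)\to H^0(\X^\sm,\Omega^1\otimes N)$. Small opens cover the smooth locus of $Y$, and $\omega$ does not depend on $\U$. So the class of $\beta$ in $M\otimes\O_C$ is killed by $(\zeta_p-1)\epsilon p^t\pi^{\delta+j_0}$. If $\pi^a$ generates the annihilator of $\beta$ in $M$, flatness of $\O_C$ gives
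$$
a\leq\frac e{p-1}+v(\epsilon)+te+\delta+j_0.
$$
Letting $v(\epsilon)$ tend to zero, we get $a\leq\ell_0$.
\end{proof}

Theorem C is case (b) of the following result, with $m=1$.

\begin{theo}\label{main}
Let $\ell\geq0$ satisfy one of the following conditions:
\begin{enumerate}[label=(\alph*)]
\item $\pi^\ell$ kills the torsion of $H^d(\X,\Omega^{d-1})$;
\item $\X$ is regular and $\ell=\delta+\lfloor e/(p-1)\rfloor+te+j\max(0,3-c)$.
\end{enumerate}
For every $\A\in\Br(X)$ there is a form $\omega_\A\in H^0(X,\Omega^1)$ with the following property. Let $i,m\geq1$ satisfy $(1+\pi^iT)^m\equiv1\bmod\pi^{r_0+\ell}$. Then
$$
m\bigl(\inv\A(Q)-\inv\A(P)\bigr)=\Tr\Bigl(m\int_P^Q\omega_\A\Bigr)\quad\text{in }\Q_p/\Z_p
$$
for all $P,Q\in\X^\sm(\O_K)$ with $P\equiv Q\bmod\pi^i$.
\end{theo}

\begin{proof}
The evaluation of an element of order prime to $p$ on $\X^\sm(\O_K)$ factors through $Y(F)$ \cite[\S5]{Bri}. We may therefore assume that $\A$ has $p$-power order. We claim that there is a form $\omega\in H^0(X,\Omega^1)$ such that
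\begin{equation}\label{rep}
\phi_\A(\pi^\ell\lambda z_k)=\Tr(\lambda\,b_k(\omega))
\end{equation}
for all $\lambda\in\O_K$ and all classes $z_k$ attached to points of $\X^\sm(\O_K)$.

In case (a), the character $z\mapsto\phi_\A(\pi^\ell z)$ factors through $H/H_{\rm tors}$. By Serre duality this is a lattice in the dual of $H^0(X,\Omega^1)$, and the claim follows.

In case (b), Grothendieck duality identifies $\phi_\A$ with a global section of ${\cal H}om(\Omega^{d-1},\omega_\X\otimes N)$. By Lemma \ref{kos}, its multiple by $\pi^{j_2}$ is a section of the image of $\Omega^1\otimes N$. Multiplication by $\pi^{j_1}$ gives a well-defined map from that image back to $\Omega^1\otimes N$. So $\pi^{j_1+j_2}\phi_\A$ comes from some $\beta\in H^0(\X,\Omega^1\otimes N)$, and
$$
\phi_\A(\pi^{j_1+j_2}\lambda z_k)=\Tr(\lambda\,b_k(\beta)).
$$
The right side depends only on the restriction of $\beta$ to $\X^\sm$. Since $\ell=\ell_0+j_1+j_2$, the claim follows from Lemma \ref{lift}.

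Put $\omega_\A=\omega/(\gamma\pi^\ell)$. For $P\neq Q$ as in the statement we have $(1-hT)^m\equiv1\bmod\gamma\pi^\ell$. Taking logarithms shows that $mh^k/k\in\gamma\pi^\ell\O_K$ for all $k$. Proposition \ref{char} and (\ref{rep}) now give the formula.
\end{proof}

To pass from residue discs to the whole variety we use Kato's Swan conductor.

\begin{cor}\label{const}
Let $\ell$ be as in Theorem \ref{main}, and suppose that $(1+\pi T)^m\equiv1\bmod\pi^{r_0+\ell}$. Assume that $H^0(X,\Omega^1)=0$, and that the smooth locus of $Y\otimes\ov F$ is irreducible and has no non-trivial abelian \'etale cover. Then $m\,\ev_\A$ is constant on $\X^\sm(\O_K)$ for every $\A\in\Br(X)$.
\end{cor}

\begin{proof}
The hypotheses are stable under finite unramified extensions of $K$. By Theorem \ref{main}, over each such extension $m\A$ has constant evaluation on every smooth residue disc. By \cite[Thm. B]{BN}, an element of positive Swan conductor is non-constant on some residue disc over some unramified extension. Hence $m\A$ has Swan conductor zero. An element of Swan conductor zero has constant evaluation on a smooth model whose geometric special fibre has no non-trivial abelian \'etale cover \cite[Props. 2 and 6]{Ier}. We apply this to $\X^\sm$.
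\end{proof}

\section{Applications to good reduction}

The first part of the next proposition is Theorem A.

\begin{prop}\label{good}
Suppose that $\X$ is smooth and $\Pic(\ov X)$ is torsion-free. Let $\A\in\Br(X)$.
\begin{enumerate}[label=(\roman*)]
\item The map $\ev_\A$ factors through $\X(\O_K/\pi^{r_K})$, and $p^{\nu_K}\ev_\A$ is constant.
\item If $H^0(Y,\Omega^1_Y)=0$, then $\ev_\A$ factors through $\X(\O_K/\pi^{r_0})$, and $m\,\ev_\A$ is constant whenever $(1+\pi T)^m\equiv1\bmod\pi^{r_0}$.
\end{enumerate}
\end{prop}

\begin{proof}
The hypothesis gives $H^0(X,\Omega^1)=0$, $t=0$ and $\pi_1(\ov X)^{\rm ab}=0$. The specialisation map to $\pi_1(Y\otimes\ov F)$ is surjective \cite[X]{SGA1}. So (i) follows from Theorem \ref{main}(b) and Corollary \ref{const}. In (ii), Serre duality gives $H/\pi H=0$. Hence $H=0$, and we can take $\ell=0$ in Theorem \ref{main}(a).
\end{proof}

\begin{remark}
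Part (ii) applies to $K3$ surfaces. Over an unramified extension of $\Q_2$, it says that $\ev_\A$ depends only on the point modulo $4$ and that $2\,\ev_\A$ is constant. The example of \cite{Pag1} shows that the factor $2$ is needed.
\end{remark}

We turn to Theorem B. Fix an isomorphism $\ov K\simeq\mathbb C$; the fundamental groups in the next three results are topological. Let $q$ be a power of $p$. The following lemma transfers the ramification of a character of $G_K$ to a Brauer element.

\begin{lem}\label{root}
Let $\V/\O_K$ be smooth and projective, with an $\O_K$-point and with simply connected generic fibre $V$ of dimension $n\geq2$. Let $\L$ be a line bundle on $\V$. Let $p^t$ be the exact power of $p$ that divides $c_1(\L)$ in $H^2(V(\mathbb C),\Z)$, and assume that $p^t<q$. Let $\chi\in H^1(K,\Z/q)$ satisfy $\chi\cup c_1(\L)=0$ in $H^3(V,\mu_q)$, and let $u\neq1$ be an element of $1+\pi\O_K$.

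Then there are a smooth projective relative surface $\X/\O_K$ and a morphism $\X\to\V$ such that:
\begin{enumerate}[label=(\roman*)]
\item $X(\mathbb C)$ is connected, with fundamental group $\Z/p^t$;
\item $\L$ becomes a $q$-th power on $\X$, and $c_1(\L)$ generates the kernel of $H^2(\ov V,\mu_p)\to H^2(\ov X,\mu_p)$;
\item there are $\A\in\Br(X)$ and $P,Q\in\X(\O_K)$, congruent modulo $u-1$, with $\A(Q)-\A(P)=\pm(\chi,u)$.
\end{enumerate}
\end{lem}

\begin{proof}
After twisting by a $q$-th power we may assume that $\L$ is very ample. Embed $\V$ by $\L$ and $\P^2$ by $\O(q)$ in complementary linear subspaces of a projective space over $\O_K$. Let ${\cal J}$ be their join. The open set $\U={\cal J}-(\V\sqcup\P^2)$ is the $\mathbb G_m$-torsor over $\V\times\P^2$ attached to $\L\boxtimes\O(-q)$. It is smooth of relative dimension $n+3$, and $\L$ is a $q$-th power on it.

For its generic fibre $U$ we have the Gysin sequence
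$$
H^2(U,\mu_q)\to H^1(V\times\P^2,\Z/q)\xrightarrow{\ \cup\,c_1(\L)\ }H^3(V\times\P^2,\mu_q).
$$
Lift $\chi$ to the first group, and let $\A\in\Br(U)$ be the resulting element. The fibre of $\U$ over an $\O_K$-point is $\mathbb G_m$, with coordinate $x$, say. On this fibre $\A$ is $\pm(\chi,x)$ plus a constant. Let $P$ and $Q$ be the points $x=1$ and $x=u$. Let $Z$ be the finite flat subscheme $(x-1)(x-u)=0$, which lies on a line of ${\cal J}$.

We cut ${\cal J}_F$ successively by $n+1$ hypersurfaces. Each one is required to contain $Z_F$, to meet the current intersection transversally inside $\U_F$, and to contain no component of the current intersection with $\V_F\sqcup\P^2_F$. Such hypersurfaces exist by Bertini's theorem with Taylor conditions \cite[Thm. 1.2]{Poo}. Indeed, it suffices to prescribe a first-order jet at the support of $Z_F$, and non-vanishing at one closed point of each such component.

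Forms of any positive degree surject onto the free module of sections over $Z$. The equations therefore lift to forms over $\O_K$ that vanish on $Z$. Let $\X\subset{\cal J}$ be their common zero locus. By properness and the Jacobian criterion, $\X$ lies in $\U$ and is smooth of relative dimension $2$. This gives (iii).

By the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, \S1.2]{GM}, the inclusion in $U(\mathbb C)$ of a general complete intersection surface of these degrees is $2$-connected. The transversal complete intersections that avoid the boundary form a smooth proper family over a connected base. So the inclusion of $X(\mathbb C)$ is $2$-connected as well.

The homotopy sequence of the torsor shows that $\pi_1(U(\mathbb C))$ is the cokernel of its Chern class, viewed as a map $H_2(V\times\P^2,\Z)\to\Z$. This cokernel is $\Z/p^t$, which proves (i). Part (ii) follows from the Gysin sequence and the injectivity of $H^2(\ov U,\mu_p)\to H^2(\ov X,\mu_p)$.
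\end{proof}

Suitable characters arise as logarithmic derivatives.

\begin{lem}\label{der}
Let $p$ be odd. Let $R$ be a $\Z_p$-algebra with basis $1,y,\dots,y^{k-1}$. Let $\rho:G_K\to R^*$ be a character such that $R(\rho)$ is the Tate module of a $p$-divisible group over $\O_K$ with an action of $R$. Let $D$ be a derivation of $R/q$, and write
$$
D\rho/\rho=\sum_{i=0}^{k-1}\chi_iy^i,\qquad\chi_i\in H^1(K,\Z/q).
$$
For each $i$ there are $\V$ and $\L$ that satisfy the hypotheses of Lemma \ref{root} with $\chi=\chi_i$ and $t=0$.
\end{lem}

\begin{proof}
Let $G$ be the $q$-torsion of the $p$-divisible group. By Raynaud's theorem \cite[Thm. 3.1.1]{BBM}, it embeds in a projective abelian scheme $B_0/\O_K$. Choose a ring $S=\Z[y]/(g)$, with $g$ monic, such that $S/q=R/q$. Then $G$ embeds $S$-equivariantly in the abelian scheme $B=\Hom_\Z(S,B_0)$.

Put $B'=B/G$, and let $f:B'\to B$ be induced by multiplication by $q$. On geometric points, $f$ maps $B'[q]$ onto $G(\ov K)=R/q$. With $A=B'\times B^\vee$, we obtain $G_K$-equivariant injections
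$$
{\rm End}_\Z(R/q)\hookrightarrow\Hom\bigl(B'[q](\ov K),B[q](\ov K)\bigr)\hookrightarrow H^2(A_{\ov K},\mu_q).
$$
The first is composition with $f$, and the second is the K\"unneth inclusion. Up to a common sign, multiplication by $y^i$ maps to the class of the pullback of the Poincar\'e bundle along $y^if\times1$. In ${\rm End}_\Z(R/q)$ we have
$$
\rho(\sigma)D\rho(\sigma)^{-1}-D=-\sum_i\chi_i(\sigma)y^i\qquad(\sigma\in G_K),
$$
so the cocycle $\sum\chi_iy^i$ is a coboundary.

Let $\tilde A$ be the blow-up of $A$ along $A[2]$, and let $\V=\tilde A/\pm1$. Since $p$ is odd, $\V$ is smooth and projective over $\O_K$. It has an $\O_K$-point, and $V$ is simply connected \cite{Spa}. The group $H^2(\ov V,\mu_q)$ is the invariant part of $H^2(\tilde A_{\ov K},\mu_q)$, and so it contains $H^2(A_{\ov K},\mu_q)$.

Pull the above line bundles back to $\tilde A$ and take their norms. This gives line bundles $\L_i$ on $\V$ with classes $\pm2y^i$. These classes span a free $\Z/q$-module of rank $k$, so their images in $H^2(\ov V,\mu_p)$ are linearly independent.

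The class $\sum\chi_i\cup c_1(\L_i)\in H^3(V,\mu_q)$ vanishes on $\ov V$, and we have just seen that its image in $H^1(K,H^2(\ov V,\mu_q))$ is zero. Since $H^1(\ov V,\mu_q)=0$ and $H^3(K,\mu_q)=0$, the Hochschild-Serre spectral sequence shows that the class is zero.

Finally fix $i$. Apply Lemma \ref{root}, with the zero character, successively to each $\L_{i'}$ with $i'\neq i$. At each step the variety remains simply connected and the remaining classes stay independent modulo $p$. At the end all the $c_1(\L_{i'})$ vanish modulo $q$, so the relation becomes $\chi_i\cup c_1(\L_i)=0$.
\end{proof}

The next result gives Theorem B. It also shows that the term $te$ in Theorem C is optimal.

\begin{prop}\label{sharp}
Let $p$ be odd. Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $K=\Q_p(\mu_{p^m})$ with $m\geq1$, $t\geq0$ and $n=r_K+te-1$; or
\item $K$ is arbitrary, $t=0$, and $1\leq n\leq\delta$ is prime to $p$.
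\end{enumerate}
Then there are a smooth projective relative surface $\X/\O_K$ with $\pi_1(X(\mathbb C))=\Z/p^t$, an element $\A\in\Br(X)$, and points $P\equiv Q\bmod\pi^n$ with $\A(P)\neq\A(Q)$.
\end{prop}

\begin{proof}
(i) Let $\varepsilon:G_K\to1+p^m\Z_p$ be the cyclotomic character. Put
$$
R=\{(a,b)\in\Z_p^2:a\equiv b\bmod p^m\},\qquad y=(p^m,-p^m),\qquad\rho=(\varepsilon,1).
$$
Then $R(\rho)$ is the Tate module of a $p$-divisible group isogenous to $\mu_{p^\infty}\times\Q_p/\Z_p$. (This is a quasi-canonical lift in Serre-Tate theory.) Take $q=p^{2m}$. Then $R/q=(\Z/q)[y]/(y^2)$, which has the derivation $D=y\,d/dy$. We compute
$$
\rho=\frac{\varepsilon+1}2+\frac{\varepsilon-1}{2p^m}\,y,\qquad D\rho/\rho=\chi y,\qquad\chi=\frac{\varepsilon-1}{p^m(\varepsilon+1)}\bmod q.
$$
Thus $\chi$ cuts out $\Q_p(\mu_{p^{3m}})$. Let $\V$ and $\L$ be given by Lemma \ref{der} for $\chi$.

Lift $\chi$ to $\tilde\chi\in H^1(K,\Z/p^tq)$ cutting out $K'=\Q_p(\mu_{p^{3m+t}})$. The class $\tilde\chi\cup c_1(\L^{p^t})$ is the image of $\chi\cup c_1(\L)$ under $\mu_q\subseteq\mu_{p^tq}$, so it is zero.

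We have $e=p^{m-1}(p-1)$ and $\delta=me-p^{m-1}$, whence $r_K=2me+p^{m-1}$. By \cite[IV, \S\S3--4]{Ser}, the last upper ramification break of $K'/K$ is
$$
\psi_{K/\Q_p}(3m+t-1)=p^{m-1}-1+(2m+t)e=n.
$$
Local class field theory gives $u\in1+\pi^n\O_K$ with $(\tilde\chi,u)\neq0$. Now apply Lemma \ref{root} to $\L^{p^t}$, $\tilde\chi$ and $u$, with $p^tq$ in place of $q$.

(ii) The ring $R=\O_K$ is monogenic over $\Z_p$. Let $\rho$ be a Lubin-Tate character. For $q$ large, choose an $\O_K$-linear embedding of $\Omega^1_{\O_K/\Z_p}$ in $\O_K/q$, and let $D$ be the resulting derivation. Under the reciprocity map, $D\rho/\rho$ restricts on $\O_K^*$ to $\pm\dlog$. For $u=1+\pi^n$ we have
$$
\dlog u=nu^{-1}\pi^{n-1}d\pi\neq0.
$$
So $(\chi_i,u)\neq0$ for some $i$, and we conclude by Lemmas \ref{der} and \ref{root}.
\end{proof}

\begin{remark}
In case (i) with $t=0$, one can instead choose $u$ so that $(\chi,u)$ has order $p^{2m}$. For $K=\Q_p(\mu_p)$ we have $\nu_K=2$, so both assertions of Theorem A are optimal over this field.
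\end{remark}

For small ramification index the refined Swan conductor gives a second bound. Together with Theorem B(ii), it determines the best modulus to within one power of $\pi$.

\begin{prop}\label{small}
Suppose that $e<p-1$, that $\X$ is smooth, and that $\Pic(\ov X)$ is torsion-free. Then every $\ev_\A$ factors through $\X(\O_K/\pi^{e+1})$.
\end{prop}

\begin{proof}
For $e<p-1$, the Breuil-Kisin cohomology of $\X$ modulo $p$ is torsion-free over $F[[u]]$ in degrees at most $2$ \cite{LL}. By the \'etale and crystalline comparison theorems, $\dim H^1_{\rm dR}(Y)=\dim H^1(\ov X,\Z/p)=0$. So $Y$ has no non-zero closed $1$-form.

Suppose that $\A$ has Swan conductor $n\geq e+1$, so that $n>ep/(p-1)$. Its refined Swan conductor is a non-zero pair $(\alpha,\beta)$ of global forms on $Y$, of degrees $2$ and $1$, with $d\beta=n\alpha$ \cite[Thm. B, Lemma 2.17]{BN}. By \cite[Lemma 2.19]{BN}, the refined Swan conductor of $p\A$ at level $n-e$ is a non-zero scalar multiple of the same pair. Hence $d\beta=(n-e)\alpha$ as well. This forces $\alpha=0$, and then $\beta=0$, a contradiction. The Swan conductor is therefore at most $e$, and the result follows from \cite[Thm. A]{BN}.
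\end{proof}

\section{Applications to bad reduction}

Throughout this section $\X$ is regular. The first result gives Proposition D when $p$ is odd and $e=1$.

\begin{prop}
Suppose that $\Pic(\ov X)$ is torsion-free and that $c\geq3$. For every $\A\in\Br(X)$, the map $\ev_\A$ factors through $\X(\O_K/\pi^{r_K})$, and $p^{\nu_K}\ev_\A$ is constant.
\end{prop}

\begin{proof}
The first assertion is a case of Theorem C. The scheme $\ov Y=Y\otimes\ov F$ is connected. It is a local complete intersection that is regular in codimension $2$, so it is normal and hence integral. By purity for complete intersections \cite[X, Thm. 3.4]{SGA2}, its smooth locus has the same fundamental group as $\ov Y$. Since $\ov Y$ is reduced, this group is a quotient of $\pi_1(\ov X)$ \cite[X]{SGA1}, and so it has trivial abelianisation. Corollary \ref{const} now applies.
\end{proof}

The integer $j$ is at most $1$ for many common degenerations.

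\begin{prop}
Suppose that $H^0(X,\Omega^1)=0$. Assume that, \'etale locally at each singular point of $Y$, the scheme $\X$ has an equation
$$
f(x_0,\dots,x_d)=\pi,
$$
where $f$ is weighted homogeneous of degree prime to $p$ for some non-negative integer weights. Then every $\ev_\A$ factors through $\X(\O_K/\pi^r)$, where $r=r_K+te+\max(0,3-c)$.
\end{prop}

\begin{proof}
By Euler's formula, $f$ lies in the ideal of its partial derivatives. Hence $\pi$ lies in the Jacobian ideal, and we apply Theorem C.
\end{proof}

\begin{remark}
The semistable equation $x_0\cdots x_k=\pi$ is of this type, with weights $(1,0,\dots,0)$. So if $p$ is odd, $\X$ is semistable over $\Z_p$ and $\Pic(\ov X)$ is torsion-free, then points modulo $p^3$ suffice to evaluate the whole Brauer group. If instead $Y$ is normal with singularities as in the proposition, then points modulo $p^2$ suffice.
\end{remark}

\end{document}
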